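\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\def\RR{{\mathbb R}}
\def\XX{{\mathbb X}}
\def\EE{{\mathbb E}}
\def\PP{{\mathcal P}}
\def\C{{\mathcal C}}
\def\K{{\mathcal K}}
\def\Z{{\mathcal Z}}
\def\Y{{\mathcal Y}}
\def\e{\epsilon}

\begin{document}
\title{Sharp rates for Marcinkiewicz--Zygmund measures on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Pi_L$ be the span of the eigenfunctions of frequency at most $L$ of a weighted Laplacian on a closed manifold of dimension $d$, and let $0<p<\infty$. We study the relative error made when $\int|P|^p$, $P\in\Pi_L$, is replaced by a weighted sum. Every set of mesh norm $\delta$ carries nonnegative weights for which this error is $O((L\delta)^{p+1})$, in place of the bound $O(L\delta)$ of Filbir and Mhaskar. With $N$ well chosen nodes and equal weights, the error is $O(\e^{p+(d+1)/2}\log^{(d+1)/2}(1/\e))$, where $\e=LN^{-1/d}$, simultaneously for all $L\le cN^{1/d}$. Unless $p$ is an even integer, both exponents $p+1$ and $p+(d+1)/2$ are best possible, and for $d\ge2$ a positive rule serving all degrees must lose some power of the logarithm.
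\end{abstract}

\section{Introduction}
Marcinkiewicz and Zygmund showed that, for $1<p<\infty$, the integral of $|S|^p$ over a period is comparable with its Riemann sum at $2n+1$ equidistant points, uniformly over trigonometric polynomials $S$ of order $n$ \cite[Chapter~X]{zygmund}. Such comparisons are now called MZ inequalities. In least squares approximation and in the construction of nearly tight frames, one wants both constants in the comparison to be close to $1$. This paper is about the cost of that requirement.

Let $\XX$ be a compact Riemannian manifold of dimension $d$ with a probability measure $\mu$, and let $\Pi_L$ be the space of diffusion polynomials of degree at most $L$, defined in Section~\ref{assumesect}. Its dimension is of order $L^d$. We consider inequalities
\begin{equation}\label{mz}
\Big|\sum_{k=1}^Nw_k|P(x_k)|^p-\int_\XX|P|^pd\mu\Big|\le\eta\int_\XX|P|^pd\mu,\qquad P\in\Pi_L .
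\end{equation}
Following the work \cite{mnw} on the sphere, Filbir and Mhaskar \cite[Theorem~5.1]{fm} proved \eqref{mz} for $1\le p<\infty$ and quasi-uniform nodes of mesh norm $\delta$, with $\eta=cpL\delta$. Thus $O(L^d\eta^{-d})$ nodes suffice. Filbir, Hielscher, Jahn and Ullrich \cite{fhju} obtained explicit constants on the sphere, again with $\eta$ linear in $L\delta$. The same rate underlies the recent framelet construction of Wu and Zhuang \cite{wz}.

A second source of such inequalities is the theory of arbitrary $n$-dimensional subspaces of $L^p$; see the survey \cite{dkt}. There $O(n\eta^{-2})$ nodes suffice for $1<p<2$ (Dai and Kosov \cite{dk}), and $O(n^{p/2}\eta^{-2-\sigma})$ suffice for $p>2$ and any $\sigma>0$ (Pellegrino and Teixeira \cite{pt}). For fixed $n$, and $p\ge1$ not even, the right order is $\eta^{-2(n-1)/(n+2p)}$, with constants depending on $n$. The lower bound is due to Bourgain, Lindenstrauss and Milman \cite{blm} for $p=1$ and to Li, Lin and Woodruff \cite{llw} in general. The upper bound is due to Matou\v sek \cite{mat} and Siegel \cite{siegel} for $p=1$ and to Li \cite{li} in general. For $n=\dim\Pi_L$ this exponent tends to $-2$ as $L\to\infty$.

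We improve the theorem of Filbir and Mhaskar in two steps. First, a better choice of weights on the same nodes gives $\eta=c(L\delta)^{p+1}$, for every $p>0$. Second, with a better choice of nodes, and equal weights,
\begin{equation}\label{count}
N\approx L^d\,\eta^{-2d/(d+2p+1)}
\end{equation}
nodes suffice, up to a power of $\log(1/\eta)$. When $p$ is not an even integer, the first bound is optimal in terms of the mesh norm, and the number \eqref{count} is necessary even if negative weights are allowed. So $\Pi_L$ behaves like $L^d$ separate spaces of dimension $d+1$. In view of \cite{mat,siegel,li}, one might expect that the logarithm can be dropped. We prove that this is false for $d\ge2$ if, as in \cite{fm}, one positive rule has to serve all degrees $L$.

Sections~\ref{assumesect} and \ref{mzsect} fix the setting. The theorems are formulated in Section~\ref{mainsect}. Section~\ref{prepsect} develops the tools, and Section~\ref{proofsect} contains the proofs.

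\section{Assumptions}\label{assumesect}
Throughout, $\XX$ is a compact connected $C^\infty$ Riemannian manifold of dimension $d\ge1$ with no boundary. Its distance is $\rho$, and $B(x,t)$ denotes a closed geodesic ball. The probability measure $\mu$ has a smooth positive density $w$ with respect to the volume, and
$$\PP f=-w^{-1}\operatorname{div}(w\nabla f).$$
Let $\{\phi_k\}$ be a real orthonormal basis of $L^2(\mu)$ with $\PP\phi_k=\ell_k^2\phi_k$, $0=\ell_0<\ell_1\le\cdots$. Then $\Pi_L$ is the real span of $\{\phi_k:\ell_k\le L\}$. This is the principal example in \cite{fm}. The abstract heat kernel hypotheses of that paper control only one derivative, and we make no claim in that generality.

\medskip\noindent\textbf{Constant convention.}
\emph{The letters $c,c_1,\dots$ stand for positive constants that may change from line to line. They may depend on $\XX$, $\mu$, $p$ and other fixed parameters, but never on degrees, nodes, weights or polynomials. We write $A\sim B$ if $A/B$ lies between two such constants. Auxiliary symbols introduced in a proof are local to it.}

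\medskip
Put $E_L(x,y)=1+L\rho(x,y)$, so that $E_L(x,z)\le E_L(x,y)E_L(y,z)$. Since $\mu(B(x,t))\sim t^d$ for $0<t\le1$, we have
\begin{equation}\label{volume}
\int_\XX E_L(x,y)^{-d-1}d\mu(y)\le cL^{-d},\qquad L\ge1 .
\end{equation}
We fix an even $C^\infty$ function $H$ with $H=1$ on $[0,1/2]$, $H'<0$ on $(1/2,1)$ and $H=0$ on $[1,\infty)$. For $u\in\RR^d$ let $\chi(u)=H(|u|)$. The Fourier transform is $\hat f(\xi)=\int f(u)e^{-i\xi\cdot u}du$.

\section{MZ measures and their distortion}\label{mzsect}
As in \cite{fm}, nodes and weights are encoded in a finite signed Borel measure $\nu$. Write $\|P\|_p^p=\int|P|^pd\mu$. The \emph{distortion} of $\nu$ is
$$
\eta_p(\nu,L)=\sup\Big\{\Big|\int_\XX|P|^pd(\nu-\mu)\Big| : P\in\Pi_L,\ \|P\|_p=1\Big\}.
$$
For $\nu=\sum w_k\delta_{x_k}$ this is the least $\eta$ in \eqref{mz}. It is nondecreasing in $L$. It does not change if complex coefficients are admitted, because $|z|^p$ is a constant multiple of $\int_0^{2\pi}|\Re(e^{i\theta}z)|^pd\theta$.

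For $\C\subset\XX$, the mesh norm is $\delta(\C)=\sup_{x\in\XX}\rho(x,\C)$, and $q(\C)$ is the least distance between two distinct points of $\C$. A measure $\tau$ is a \emph{quadrature measure of order $M$} if $\int Pd\tau=\int Pd\mu$ for all $P\in\Pi_M$. We quote the following existence theorem.

\begin{prop}[{\cite[Theorem~5.5]{fm}}]\label{quadprop}
There are $c_1,c_2>0$ such that, if $\delta(\operatorname{supp}\nu)<\delta<c_1$ and $0<M<c_2/\delta$, then $W|\nu|$ is a quadrature measure of order $M$ for some simple function $W\ge0$.
\end{prop}

\section{Main theorems}\label{mainsect}
We begin with the case in which the nodes, or more generally a measure, are given.

\begin{theorem}\label{meshtheo}
Let $0<p<\infty$.

{\rm(a)} If $\tau$ is a positive quadrature measure of order $M$, then
$$\eta_p(\tau,L)\le c\,(L/M)^{p+1},\qquad 1\le L\le M .$$

{\rm(b)} If $\delta(\operatorname{supp}\nu)\le\delta$, where $\delta>0$, there is a simple function $W\ge0$, independent of $p$ and $L$, such that
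$$\eta_p(W|\nu|,L)\le c\,(L\delta)^{p+1},\qquad 1\le L\le c_1/\delta .$$

{\rm(c)} Suppose that $p$ is not an even integer, $L\ge c_2$ and $0<\delta\le1/L$. There is a finite set $\C$ with $\delta(\C)\le\delta\le2q(\C)$ such that
$\eta_p(\nu,L)\ge c_3(L\delta)^{p+1}$
for every signed measure $\nu$ supported on $\C$.
\end{theorem}

Thus the condition $L\le c\eta/\delta$ in \cite[Theorems~5.1 and 5.3]{fm} becomes $L\le c\eta^{1/(p+1)}/\delta$ after a change of weights. Part (a) also gives a sharp quantitative form of \cite[Theorem~5.6]{fm} for $L\le cM$, and its proof uses no product assumption.

If we may choose the nodes, the exponent increases by $(d-1)/2$. From now on,
$$\gamma=p+\frac{d+1}2,\qquad \e=LN^{-1/d}.$$

\begin{theorem}\label{nodetheo}
{\rm(a)} Let $b>1$. For every integer $N\ge c_1$ there are points $x_1,\dots,x_N\in\XX$ such that $\nu=N^{-1}\sum\delta_{x_k}$ satisfies
\begin{equation}\label{upper}
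\eta_p(\nu,L)\le c\min\big\{\e^{p+1},\ \e^{\gamma}\log^{(d+1)/2}(1/\e)\big\}
\end{equation}
for all $p\in[1/b,b]$ and all $L$ with $1\le L\le c_2N^{1/d}$. The constants depend only on $\XX$, $\mu$ and $b$.

{\rm(b)} Suppose that $p>0$ is not an even integer and $c_3\le L\le N^{1/d}$. Every signed measure $\nu$ supported on at most $N$ points satisfies
$\eta_p(\nu,L)\ge c\,\e^{\gamma}$.
\end{theorem}

Consequently, if $p$ is not even, $L\ge c_3$ and $\eta$ is small, the least $N$ for which \eqref{mz} can hold satisfies
$$
c_1L^d\eta^{-d/\gamma}\le N\le c_2L^d\eta^{-d/\gamma}\big(\log(1/\eta)\big)^{d(d+1)/(2\gamma)},
$$
whether the weights are equal, positive or real. For $d=1$ we have $\gamma=p+1$, and the two parts of Theorem~\ref{nodetheo} agree with no logarithm. In higher dimensions the logarithm cannot be removed from part (a).

\begin{theorem}\label{logtheo}
Let $d\ge2$ and $0<\kappa<(d-1)/4$, and suppose that $p>0$ is not an even integer. If $N$ is large enough, then for every positive measure $\nu$ supported on at most $N$ points there is $L\in[N^{1/(2d)},N^{1/d}/\log N]$ with
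$$\eta_p(\nu,L)\ge\e^{\gamma}(\log N)^\kappa\ge\e^\gamma\log^\kappa(1/\e).$$
\end{theorem}

Even integers must be excluded from the lower bounds. For such $p$ the function $|P|^p$ is smooth, and our proofs give upper bounds with any prescribed exponent in place of $p+1$.

Two questions remain open for $d\ge2$. We do not determine the best power of the logarithm in \eqref{upper}, which lies between $(d-1)/4$ and $(d+1)/2$. Nor do we decide whether a rule designed for a single $L$ can avoid the logarithm.

\section{Preparatory results}\label{prepsect}
Sections~\ref{locsect} and \ref{maxsect} treat diffusion polynomials. Section~\ref{smoothsect} measures the smoothness of $|P|^p$. Section~\ref{randsect} contains the probabilistic tools, and Section~\ref{foursect} the tools for the lower bounds.

\subsection{Localized operators and peaking polynomials}\label{locsect}
Let $g$ run over a family of even functions supported in $[-2,2]$ that is bounded in $C^\infty$. For all $j,S\ge0$ and $L\ge1$, the kernel $\Phi_L(g;x,y)=\sum g(\ell_k/L)\phi_k(x)\phi_k(y)$ of $g(\sqrt\PP/L)$ satisfies the standard estimate
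\begin{equation}\label{kernel}
|\nabla_x^j\Phi_L(g;x,y)|\le cL^{d+j}E_L(x,y)^{-S}.
\end{equation}
For $j=0$ see \cite{mm,kp}. The general case follows from interior elliptic estimates on balls of radius $c/L$, since $\PP_x^n\Phi_L(g;x,y)=L^{2n}\Phi_L(t^{2n}g;x,y)$.

Call a positive function $\Omega$ on $\XX$ \emph{$L$-moderate} if $\Omega(z)\le\Omega(y)E_L(y,z)^S$ for all $y,z$. Here $S$ is a fixed exponent on which constants may depend. Examples are the functions $E_\lambda(x,\cdot)^{\pm S}$ with $\lambda\le L$, and their positive linear combinations. By \eqref{kernel} and \eqref{volume},
\begin{equation}\label{moderate}
|f|\le\Omega\quad\Longrightarrow\quad|\nabla^jg(\sqrt\PP/L)f|\le cL^j\Omega .
\end{equation}
Let $\sigma_L=H(\sqrt\PP/L)$. It maps into $\Pi_L$, and $\sigma_{2L}$ is the identity on $\Pi_L$.

\begin{lemma}\label{jackson}
Let $f\in C^\infty(\XX)$ and $L\ge1$.

{\rm(a)} If $r\ge2$ is even, $\Omega$ is $L$-moderate and $|\PP^{r/2}f|\le\Omega$, then $|\nabla^j(f-\sigma_Lf)|\le cL^{j-r}\Omega$ for $j=0,1$.

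{\rm(b)} If $0\le a\le1/4$, then $\|f-\sigma_Lf\|_\infty\le c\|(L^{-2}\PP-a^2)f\|_\infty$.
\end{lemma}
\begin{proof}
We have $f-\sigma_Lf=\sum_{n\ge1}(\sigma_{2^nL}-\sigma_{2^{n-1}L})f$. The $n$th term equals both
$$
(2^nL)^{-r}g\Big(\frac{\sqrt\PP}{2^nL}\Big)\PP^{r/2}f
\quad\text{and}\quad
4^{-n}g_n\Big(\frac{\sqrt\PP}{2^nL}\Big)(L^{-2}\PP-a^2)f,
$$
where $g(t)=(H(t)-H(2t))/t^r$ and $g_n(t)=(H(t)-H(2t))/(t^2-4^{-n}a^2)$. The numerator vanishes for $|t|\le1/4$, so these functions are bounded in $C^\infty$. Apply \eqref{moderate} and sum.
\end{proof}

\begin{lemma}\label{peak}
Let $S>0$ and $x\in\XX$.

{\rm(a)} For $L\ge1$ there is $P_0\in\Pi_L$ with $P_0\sim E_L(x,\cdot)^{-S}$ on $\XX$.

{\rm(b)} There is a constant $A$ such that, for $L\ge c$ and $s=A/L$, there are also $P_1,\dots,P_{d+1}\in\Pi_L$ with $|P_i|\le3P_0$ and the following properties. The quotient $P_{d+1}/P_0$ is within $1/4$ of $1$ on $B(x,s)$, and within $1/4$ of $0$ outside $B(x,2s)$. The map $F=(P_1,\dots,P_d)/P_0$ satisfies $|F|\le3$, and the image of $\mu|_{B(x,s)}$ under $F$ is at least $cL^{-d}du$ on $\{|u|\le1/2\}$.
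\end{lemma}
\begin{proof}
Let $\varrho$ be a smooth function equal to $\rho(x,\cdot)^2$ near $x$ and comparable to it everywhere, with bounds uniform in $x$. For small $s=A/L$, use the coordinates $u=s^{-1}\exp_x^{-1}$ near $x$ and put
$$
f_0=(1+\varrho/s^2)^{-S/2},\qquad f_i=u_i\chi(u/2)f_0\quad(1\le i\le d),\qquad f_{d+1}=\chi(u/2)f_0 .
$$
Then $|\nabla^jf_i|\le cs^{-j}f_0$ for $j\le2$, and $f_0\sim E_{1/s}(x,\cdot)^{-S}$. By Lemma~\ref{jackson}(a), the polynomials $P_i=\sigma_Lf_i$ satisfy
$$|P_i-f_i|+s|\nabla(P_i-f_i)|\le cA^{-1}f_0,$$
with $c$ independent of $A\ge1$. For large $A$ it follows that $P_0\sim f_0$, and that $P_i/P_0-f_i/f_0$ and $s$ times its gradient are $O(1/A)$ on $\XX$. Fix $A$ large. Then the stated bounds hold. Moreover, on $\{|u|\le1\}$ the map $F-u$ has supremum and Lipschitz constant at most $1/4$. Hence $F$ is bi-Lipschitz there and, by the contraction principle, its image contains $\{|u|\le1/2\}$. This proves (b), and (a) for large $L$. For bounded $L$ take $P_0=1$.
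\end{proof}

Use part (a) with $S=d+1$ and with $S=(d+1)/p$. For a positive quadrature measure $\tau$ of order $L$, and for any positive measure $\nu$, we get
\begin{equation}\label{regular}
\int E_L(x,\cdot)^{-d-1}d\tau\le cL^{-d},\qquad
\int E_L(x,\cdot)^{-d-1}d\nu\le cL^{-d}\big(1+\eta_p(\nu,L)\big).
\end{equation}

\subsection{A maximal function and local entropy}\label{maxsect}
In Sections~\ref{maxsect}--\ref{randsect} we fix $b>1$ and an even integer $r>b+1$. All constants are uniform for $p\in[1/b,b]$. With $a=b(d+1)$, Peetre's maximal function of $P\in\Pi_L$ is
$$P_L^*(z)=\max_{y\in\XX}|P(y)|E_L(z,y)^{-a}.$$
Since $P=\sigma_{2L}P$, \eqref{moderate} gives
\begin{equation}\label{bernstein}
|\nabla^jP(y)|\le cL^jP_L^*(z)E_L(z,y)^a .
\end{equation}
Part (a) of the next lemma is classical. The iteration over thin shells in part (b) is modelled on Bebendorf and Hackbusch \cite{bh}.

\begin{lemma}\label{maxlemma}
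{\rm(a)} If $L\ge1$, $P\in\Pi_L$ and $\Z\subset\XX$ is $1/(2L)$-separated, then $L^{-d}\sum_{z\in\Z}P_L^*(z)^p\le c\|P\|_p^p$.

{\rm(b)} Let $L\ge c$, $z\in\XX$, and let $n\ge1$ be an integer. The class $\{P\in\Pi_L:P_L^*(z)\le1\}$ has a subset of at most $\exp(cn^{d+1})$ elements that is $c2^{-n}$-dense in it for the uniform norm on $B(z,1/L)$.
\end{lemma}
\begin{proof}
(a) Let $y$ attain the maximum defining $P_L^*(z)$. By \eqref{bernstein}, $|\nabla P|\le cL|P(y)|$ on $B(y,1/L)$, so $|P|\ge|P(y)|/2$ on $B(y,c_1/L)$. Therefore
$$P_L^*(z)^p\le cL^d\int|P|^pE_L(z,\cdot)^{-d-1}d\mu .$$
Now use $\sum_{z\in\Z}E_L(z,\cdot)^{-d-1}\le c$.

(b) For $0\le i\le n$, let $D_i\subset\RR^{d+1}$ be the closed ball of radius $2-i/n$ about $0$. To each $P$ in the class associate
$$U(u,t)=\big(\cosh(t\sqrt\PP/L)P\big)(\exp_z(u/L)),\qquad(u,t)\in D_0 .$$
By \eqref{moderate} with $g(s)=\cosh(ts)H(s/2)$, we have $|U|\le c$. Also $U_{tt}=L^{-2}\PP U$. In the variables $(u,t)$ this equation is uniformly elliptic, has uniformly smooth coefficients, and has no term of order zero.

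Suppose that a family of these functions has diameter at most $\beta$ in $C(D_i)$. By the interior gradient estimate, the difference of any two members is $cn\beta$-Lipschitz on $D_{i+1}$. Take a $c_1/n$-net of $\partial D_{i+1}$ with $c_1$ small; it has $O(n^d)$ points. Sort the members by their values on this net, to precision $\beta/4$. This produces at most $\exp(cn^d)$ subfamilies, each of diameter at most $\beta/2$ on $\partial D_{i+1}$, and hence on $D_{i+1}$ by the maximum principle. After $n$ such steps, choose one member of each subfamily and set $t=0$.
\end{proof}

\subsection{Local smoothness of $|P|^p$}\label{smoothsect}
For $F\in C(\XX)$ and $h>0$ define
$$
e_h(F,x)=\inf_{g\in C^\infty(\XX)}\ \max_{B(x,h)}\Big(|F-g|+h^r\sum_{j=0}^r|\nabla^jg|\Big).
$$
This is upper semicontinuous in $x$. The next proposition says that $|P|^p$ has smoothness $p+1/k$ in $L^k$, however degenerate the zero set of $P$ may be. This threshold is familiar from the theory of composition operators on Besov spaces \cite{oswald,bs}. We give a direct proof of the form we need.

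\begin{prop}\label{smoothprop}
Let $k\in\{1,2\}$, $L\ge c$, $0<h\le1/L$, $P\in\Pi_L$ and $z\in\XX$. Then
$$\int_{B(z,1/L)}e_h(|P|^p,x)^kd\mu(x)\le cL^{-d}(Lh)^{kp+1}P_L^*(z)^{kp}.$$
\end{prop}

\begin{lemma}\label{onedim}
Let $s\ge1/b$, and let $g\in C^{r+1}[-1,1]$ be real with $|g'|\le1$ and $|g^{(r+1)}|\le1$. Then $\int_{\{|g|\le t|g'|\}}|g'|^s\le ct$ for all $t>0$.
\end{lemma}
\begin{proof}
Let $\lambda\in\{1/2,1/4,\dots\}$. Cut $[-1,1]$ into $O(\lambda^{-1/r})$ intervals, on each of which $g'$ is within $\lambda/4$ of a Taylor polynomial $T$ of degree less than $r$. In such an interval the set $\{|T|\ge3\lambda/4\}$ contains $\{|g'|>\lambda\}$ and has at most $2r$ components. On each component $|g'|\ge\lambda/2$, so the part where $|g|\le2t\lambda$ has length at most $8t$. Hence the points with $\lambda<|g'|\le2\lambda$ contribute at most $ct\lambda^{1/b-1/r}$ to the integral. Sum over $\lambda$.
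\end{proof}

\begin{proof}[Proof of Proposition~\ref{smoothprop}]
By homogeneity and \eqref{bernstein}, we may assume that $P_L^*(z)$ is a small constant and that $f(u)=P(\exp_z(u/L))$ has all derivatives of orders $0,\dots,2r$ bounded by $1$ on $[-4,4]^d$. For $u\in I=[-1,1]^d$ and $0<t\le2$ put
$$m(u,t)=\max\Big\{t^r,\ \max_{1\le|\alpha|<r}t^{|\alpha|}|\partial^\alpha f(u)|\Big\}.$$
By Taylor's formula there is a constant $A\ge1$ such that, for $|v-u|\le t$ and $1\le|\alpha|\le r$,
\begin{equation}\label{taylor}
|f(v)-f(u)|\le Am(u,t),\qquad t^{|\alpha|}|\partial^\alpha f(v)|\le Am(u,t).
\end{equation}
Let $Z_t=\{u\in I:|f(u)|\le2Am(u,t)\}$ and $s=kp$. We claim that
\begin{equation}\label{nearzero}
\int_{Z_t}m(u,t)^sdu\le ct^{s+1}.
\end{equation}
The points where $m=t^r$ contribute at most $ct^{rs}\le ct^{s+1}$, because $(r-1)s>1$. At any other point of $Z_t$ we have $m=t^{|\beta|+1}|\partial_ig|$ for some $i$ and some $g=\partial^\beta f$ with $|\beta|\le r-2$. Moreover $t^{|\beta|}|g|\le2Am$, by the definition of $Z_t$ if $\beta=0$ and by that of $m$ otherwise. Thus $|g|\le2At|\partial_ig|$ and $m\le ct|\partial_ig|$. For each of the finitely many pairs $(\beta,i)$, apply Lemma~\ref{onedim} on lines parallel to the $i$th axis. This proves \eqref{nearzero}.

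Let $t_0=2Lh$ and $x=\exp_z(u/L)$, $|u|\le1$. For large $L$ the ball $B(x,h)$ lies, in our coordinates, within distance $t_0$ of $u$. Let $t$ be the first of $t_0,2t_0,4t_0,\dots$ with $u\in Z_t$. Then $t\le2$, since $Z_t=I$ for $1\le t\le2$.

If $t=t_0$, then $|f|\le3Am(u,t)$ on that ball, and we take $g=0$ in the definition of $e_h$. Otherwise $u\notin Z_{t/2}$. For $|v-u|\le t/2$, \eqref{taylor} then gives $|f(v)-f(u)|\le|f(u)|/2$ and $|\partial^\alpha f(v)|\le ct^{-|\alpha|}|f(u)|$. So $|f|^p$ is smooth there, and by the chain rule its derivatives of order at most $r$ are bounded by $ct^{-r}|f(u)|^p\le ct^{-r}m(u,t)^p$. We take for $g$ a smooth extension of it. In both cases
$$e_h(|P|^p,x)\le c(t_0/t)^rm(u,t)^p .$$
By \eqref{nearzero}, the integral to be estimated is at most $cL^{-d}\sum_t(t_0/t)^{kr}t^{kp+1}$. This is at most $cL^{-d}t_0^{kp+1}$, because $r>b+1$.
\end{proof}

Summing over a maximal $1/L$-separated set and using Lemma~\ref{maxlemma}(a), we obtain
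\begin{equation}\label{globalsmooth}
\int_\XX e_h(|P|^p,x)\,d\mu(x)\le c(Lh)^{p+1}\|P\|_p^p,\qquad P\in\Pi_L,\quad c\le L\le1/h .
\end{equation}

\subsection{Random rules with equal weights}\label{randsect}
The use of random quadrature rules on small cells goes back, in this context, to Bourgain and Lindenstrauss \cite{bl88,bl93}. Here is a version for manifolds.

\begin{lemma}\label{cells}
There is a constant $c_0$ with the following property. For $N\ge c$ and $h=c_0N^{-1/d}$, the manifold is a union of closed cells $Q$ with $\mu$-null overlaps and diameters at most $h$, such that each $N\mu(Q)$ is a positive integer at most $c$. Each cell carries a random measure $\nu_Q$, a sum of $N\mu(Q)$ point masses $1/N$, such that $\EE\nu_Q=\mu|_Q$ and, for every realization,
\begin{equation}\label{cellerror}
\Big|\int Fd\nu_Q-\int_QFd\mu\Big|\le a_Q(F):=\frac cN\inf_{x\in Q}e_h(F,x),\qquad F\in C(\XX).
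\end{equation}
\end{lemma}
\begin{proof}
We first treat a cube. Seymour and Zaslavsky \cite{sz} proved that, on a path connected space with a probability measure of full support, any finite dimensional space of integrable continuous functions admits an exact equal weight rule with $n$ nodes for every $n\ge n_0$. Apply this to the polynomials of degree less than $r$ on $(S^2)^d\subset\RR^{3d}$. Move the nodes by a Haar distributed element of $SO(3)^d$, and project each factor onto $[0,1]$ by $v\mapsto(1+v_3)/2$. By Archimedes' theorem, the result is a random equal weight rule on $[0,1]^d$ that is exact in degree less than $r$, and each of its nodes is uniformly distributed.

Next we parametrize $\mu$ by cubes. Take a smooth triangulation of $\XX$, and split each simplex according to which barycentric coordinate is largest. Each piece is the image of $[0,1]^d$ under $u\mapsto(1,u)/(1+\sum u_j)$, up to the order of the coordinates. So $\XX$ is a finite union of smoothly embedded cubes $X_i$ with null overlaps. Choose integers $N_i$ with $\sum N_i=N$ and $|N_i-N\mu(X_i)|\le1$. Fix smooth functions $\beta_i$ supported in the interior of $X_i$ with $\int\beta_id\mu=1$, and set
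$$\beta=\sum_i(N_i/N-\mu(X_i))\beta_i,\qquad\mu'=(1+\beta)\mu .$$
For large $N$ we have $|\beta|\le1/2$, and $\mu'(X_i)=N_i/N$. Following Moser \cite{moser}, solve $\PP\varphi=\beta$. The flow of $-\nabla\varphi/(1+(1-t)\beta)$, $0\le t\le1$, carries $\mu'$ to $\mu$. On each cube, the Knothe--Rosenblatt triangular diffeomorphism carries Lebesgue measure to the normalized pullback of $\mu'$. Composing these maps gives embeddings $\Gamma_i:[0,1]^d\to\XX$ with null overlaps, whose derivatives are bounded independently of $N$, such that
$$\mu=\sum_i(N_i/N)\,(\Gamma_i)_*du .$$

Write $N_i$ as a sum of $J\sim N$ terms, each equal to $n_0$ or $n_0+1$. We cut $[0,1]^d$ into $J$ boxes with volumes proportional to these terms. Divide the terms into $\lfloor J^{1/d}\rfloor$ groups of nearly equal size, and cut along the first axis in proportion to the group sums. Repeat within each slab along the next axis, and along the last axis use single terms. All sides of the resulting boxes are $\sim N^{-1/d}$.

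The cells are the images of the boxes under $\Gamma_i$, and $\nu_Q$ is the image of the random rule with $n_0$ or $n_0+1$ nodes, rescaled to the box. For smooth $g$, comparison of $g\circ\Gamma_i$ with its Taylor polynomial bounds the error of $\nu_Q$ on $g$ by $cN^{-1}h^r\max_Q\sum_{j\le r}|\nabla^jg|$. The error on $F-g$ is at most $cN^{-1}\max_Q|F-g|$. Since $Q\subset B(x,h)$ for $x\in Q$, \eqref{cellerror} follows.
\end{proof}

A union bound over the whole manifold would cost a power of $\log N$. The next lemma replaces it by $\log(1/\e)$, at all scales at once.

\begin{lemma}\label{signs}
Let $\Y_1,\dots,\Y_J$ be partitions of a finite set $I$, each coarser than the one before. For $Y\in\Y_j$, let $V_{j,Y}\subset\RR^Y$ have at most $e^{\Lambda_j}$ elements, where $\Lambda_j\ge0$. Then there is $s\in\{-1,1\}^I$ such that
$$\Big|\sum_{i\in Y}s_iv_i\Big|\le5\sqrt{\Lambda_j+j}\,|v|\qquad\text{for all }j,\ Y\in\Y_j,\ v\in V_{j,Y},$$
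where $|v|$ is the Euclidean norm.
\end{lemma}
\begin{proof}
Let $C_j=\prod_{i=1}^j(1+2^{-i})\le3$, and let $\Y_0$ consist of the singletons. For each $Y\in\Y_j$ we construct a law on $\{-1,1\}^Y$ with three properties: it is invariant under $s\mapsto-s$; it satisfies surely all constraints of level at most $j$ inside $Y$; and $\EE e^{s\cdot v}\le e^{C_j|v|^2/2}$ for all $v\in\RR^Y$. For $j=0$ take a fair sign.

For $Y\in\Y_j$, start with the product of the laws of its parts in $\Y_{j-1}$. By Chernoff's bound, the constraints from $V_{j,Y}$ all hold with probability at least
$$1-2e^{\Lambda_j-25(\Lambda_j+j)/6}\ge(1+2^{-j})^{-1}.$$
Condition on this symmetric event. Since $\cosh-1\ge0$, the new law satisfies
$$
\EE e^{s\cdot v}=1+\EE\big(\cosh(s\cdot v)-1\big)\le1+(1+2^{-j})\big(e^{C_{j-1}|v|^2/2}-1\big)\le e^{C_j|v|^2/2},
$$
by Bernoulli's inequality. Finally, sample from the laws of level $J$.
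\end{proof}

\subsection{Two lemmas from Fourier analysis}\label{foursect}
The lower bounds rest on the fact that the Fourier transform of $|v|^p$ has no zeros when $p$ is not even. This is the mechanism of \cite{blm,llw}, which is related to Beck's method in discrepancy theory \cite{bc}. The form below also allows us to insert cutoff functions.

\begin{lemma}\label{repr}
Suppose that $p>0$ is not an even integer, and let $n\ge0$. There is an integer $k_0$ such that every smooth $\Theta$ supported in a fixed ball of $\RR\times\RR^n$ can be written as
$$\Theta(v,y)=\int_{\RR^n}\int_\RR|v+\zeta\cdot y-z|^p\K(\zeta,z)\,dz\,d\zeta,\qquad(v,y)\in\RR\times\RR^n,$$
where $\iint(1+|\zeta|+|z|)^p|\K(\zeta,z)|\,dz\,d\zeta\le c\|\Theta\|_{C^{k_0}}$.
\end{lemma}
\begin{proof}
Away from the origin, the Fourier transform of $|v|^p$ is $C_p|\lambda|^{-p-1}$, where $C_p=-2\Gamma(p+1)\sin(\pi p/2)\ne0$. Let $\beta(\lambda)=H(\lambda)-H(2\lambda)$, and for $j\in\mathbb Z$ put
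$$
\K_j(\zeta,z)=\frac1{(2\pi)^{n+1}C_p}\int_\RR\beta(2^{-j}\lambda)|\lambda|^{n+p+1}\hat\Theta(\lambda,\lambda\zeta)e^{i\lambda z}d\lambda .
$$
Convolving in $z$ and then substituting $\xi=\lambda\zeta$, we get
$$
\iint|v+\zeta\cdot y-z|^p\K_j\,dz\,d\zeta=\frac1{(2\pi)^{n+1}}\iint\beta(2^{-j}\lambda)\hat\Theta(\lambda,\xi)e^{i(\lambda v+\xi\cdot y)}d\lambda\,d\xi .
$$
The right sides sum to $\Theta(v,y)$. Fix an integer $S>n+p+2$. Rescaling $\lambda$ by $2^j$ and integrating by parts gives, for a suitable $k_0$,
$$|\K_j(\zeta,z)|\le c\|\Theta\|_{C^{k_0}}2^{j(n+p+2)}(1+2^j)^{-S}(1+2^j|\zeta|+2^j|z|)^{-S}.$$
Hence $\iint(1+|\zeta|+|z|)^p|\K_j|\le c2^{-|j|}\|\Theta\|_{C^{k_0}}$, and we take $\K=\sum_j\K_j$.
\end{proof}

For a compactly supported complex measure $\omega$ on $\RR^d$, let $I_\omega(m)=\int_{|\xi|\le m}|\hat\omega(\xi)|^2d\xi$.

\begin{lemma}\label{fourier}
{\rm(a)} For $m>0$,
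$$I_\omega(m)\le cm^{d+1}\int_{S^{d-1}}\int_\RR\Big|\int H\big(m(\theta\cdot u-t)\big)d\omega(u)\Big|^2dt\,d\theta .$$

{\rm(b)} Let $n\ge1$. Suppose that $\omega$ is real, and that $\omega\ge c_1du$ on the ball $\{|u|\le1/2\}$ with at most $n$ points removed. If $I_\omega(m)\le Bm^{2\gamma}$ for all $m\ge n^{1/d}$, then $B\ge cn^{-2\gamma/d}$.
\end{lemma}
\begin{proof}
(a) The Fourier transform in $t$ of the inner integral is $m^{-1}\hat H(\lambda/m)\hat\omega(\lambda\theta)$. By Plancherel's theorem, the integral over $\theta$ and $t$ equals
$$cm^{-2}\int_{\RR^d}\hat H(|\xi|/m)^2|\hat\omega(\xi)|^2|\xi|^{1-d}d\xi .$$
It remains to note that $\hat H\ge\cos1$ on $[-1,1]$.

(b) Let $m_0=n^{1/d}$. Divide a fixed cube inside the ball into between $2n$ and $cn$ congruent open cubes. At least half of them contain no removed point. Place a rescaled copy of a fixed nonnegative bump in each of these, and call the sum $\varphi$. Then $\int\varphi\,d\omega\ge c$ and $\|\partial^\alpha\varphi\|_{L^2}\le cm_0^{|\alpha|}$. Fix an integer $k>\gamma$. Parseval's formula and the Schwarz inequality on dyadic shells give
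$$c\le\sum_{j\ge0}2^{-jk}I_\omega(2^jm_0)^{1/2}\le c_2B^{1/2}m_0^\gamma .\qedhere$$
\end{proof}

\section{Proofs of the results in Section~\ref{mainsect}}\label{proofsect}

\begin{proof}[Proof of Theorem~\ref{meshtheo}]
(a) Fix $b>1$ with $p\in[1/b,b]$. By \eqref{regular}, $\tau(B(z,1/L))\le cL^{-d}$, so Lemma~\ref{maxlemma}(a) gives $\eta_p(\tau,L)\le c$. We may therefore assume that $L/M$ is small. After increasing $L$ by a bounded factor, we may also assume that \eqref{globalsmooth} applies with $h=4/M$.

Let $P\in\Pi_L$ and $F=|P|^p$. Take a maximal $1/M$-separated set $\{x_i\}$ and a smooth partition of unity $\{\psi_i\}$, with $\psi_i$ supported in $B_i=B(x_i,2/M)$ and $|\nabla^j\psi_i|\le cM^j$. Let $e_i>e_{3/M}(F,x_i)$, and choose $g_i$ for which the maximum in the definition of $e_{3/M}(F,x_i)$ is less than $e_i$.

Let $x\in B_i\cap B_l$. On $B(x,1/M)$, both $|g_i-g_l|$ and $M^{-r}\sum_{j\le r}|\nabla^j(g_i-g_l)|$ are at most $e_i+e_l$. The interpolation inequality for intermediate derivatives gives
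$$|\nabla^j(g_i-g_l)(x)|\le cM^j(e_i+e_l),\qquad j\le r .$$
Put $g=\sum\psi_ig_i$. Writing $g=g_l+\sum_i\psi_i(g_i-g_l)$ on $B_l$, and using the bounded overlap of the balls, we find
$$|F-g|+M^{-r}|\PP^{r/2}g|\le c\,\Omega,\qquad\Omega=\sum_ie_iE_M(x_i,\cdot)^{-d-1}.$$
The function $\Omega$ is $M$-moderate, so $|F-\sigma_Mg|\le c\,\Omega$ by Lemma~\ref{jackson}(a). As $\tau-\mu$ annihilates $\sigma_Mg$, \eqref{regular} and \eqref{volume} yield
$$\Big|\int Fd(\tau-\mu)\Big|\le c\int\Omega\,d(\tau+\mu)\le cM^{-d}\sum_ie_i .$$
Let $e_i$ decrease to $e_{3/M}(F,x_i)$, which is at most $e_{4/M}(F,x)$ for $x\in B(x_i,1/M)$. The right side is then at most $c\int e_{4/M}(F,x)d\mu(x)$, and \eqref{globalsmooth} finishes the proof.

(b) Apply Proposition~\ref{quadprop} with $2\delta$ in place of $\delta$ and $M=c_1/\delta$, for a small $c_1$. Then use (a).

(c) Let $s=A/L$ be small, and let $\{z_i\}$ be a maximal $3s$-separated set; it has $\sim s^{-d}$ points. Put
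$$f=\sum_iH(\rho(z_i,\cdot)/s)-\tfrac12,\qquad P=\sigma_Lf .$$
Since $|\PP f|\le cs^{-2}$, Lemma~\ref{jackson}(a) gives $|P-f|+s|\nabla(P-f)|\le c/A$. Also $|\nabla f|\sim1/s$ where $|f|\le1/4$. Fix $A$ large. Then $|P-f|\le1/8$ and $|\nabla P|\le cL$ everywhere, while $|\nabla P|\ge c_1L$ where $|P|\le1/8$.

Let $t=\min(1/8,c_1/2)L\delta$ and $U=\{|P|<t\}$. From any point of $U$, a gradient line along which $|P|$ increases leaves $U$ within length $\delta/2$. Hence a maximal $\delta/2$-separated subset $\C$ of $\XX\setminus U$ satisfies $\delta(\C)\le\delta\le2q(\C)$.

On each geodesic issuing from $z_i$, between the distances $s/2$ and $s$, the polynomial $P$ passes from at least $3/8$ to at most $-3/8$. So $|P|\le t/2$ on a part of length at least $ct/L$. Integration in polar coordinates gives $\mu(\{|P|\le t/2\})\ge ct$. On the other hand, $H(P/t)$ vanishes on $\C$. Apply Lemma~\ref{repr} with $n=0$ and $\Theta=H$. Since $P/t-z\in\Pi_L$ and $|P|\le1$, we obtain
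$$ct\le\int H(P/t)\,d(\mu-\nu)\le\eta_p(\nu,L)\int_\RR\|P/t-z\|_p^p|\K(z)|\,dz\le c_2t^{-p}\eta_p(\nu,L).\qedhere$$
\end{proof}

The next proof selects the nodes by repeated halving, a standard device of discrepancy theory that was applied to zonoids in \cite{mat}.

\begin{proof}[Proof of Theorem~\ref{nodetheo}(a)]
Take $h$ and the cells from Lemma~\ref{cells}. We shall select one realization of each $\nu_Q$ and let $\nu$ be their sum. Put $L_j=1/(2^jh)$ for $1\le j\le J$. Here $J$ is the last index for which $L_j$ exceeds the constants required in Lemma~\ref{maxlemma}(b) and Proposition~\ref{smoothprop}. By monotonicity it suffices to prove \eqref{upper} for $L=L_j$, and then $\e\sim2^{-j}$. The bound $c\e^{p+1}$ holds for every selection, by \eqref{cellerror} and \eqref{globalsmooth}.

Let $\Z_j$ be a maximal $2^{j-1}h$-separated set. Attach each cell to a point of $\Z_1$ at distance at most $h$ from it. Attach each point of $\Z_j$ to a point of $\Z_{j+1}$ at distance at most $2^jh$. For $z\in\Z_j$, let $Y(j,z)$ be the collection of cells attached to $z$ through this chain. These collections form successively coarser partitions of the set of cells. By induction, the cells in $Y(j,z)$ lie in $B(z,1/L_j)$.

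Consider the class
$$\mathcal F_{j,z}=\big\{2^{jp}|P|^p:\ P\in\Pi_{L_j},\ P_{L_j}^*(z)\le1,\ 1/b\le p\le b\big\}.$$
The function $(t,p)\mapsto|t|^p$ is H\"older continuous on bounded subsets of $\RR\times[1/b,b]$. Use Lemma~\ref{maxlemma}(b) with $n$ a large multiple of $j$, together with a grid of $e^{cj}$ values of $p$. This gives a subset $\mathcal G_{j,z}\subset\mathcal F_{j,z}$ of at most $\exp(cj^{d+1})$ elements that is $2^{-j(d+1)/2}$-dense in $\mathcal F_{j,z}$ for the uniform norm on $B(z,1/L_j)$. Put $\Delta_j=L_j^{-d}2^{-j(d+1)/2}$. Since $N^{-1}\sim L_j^{-d}2^{-jd}$, Proposition~\ref{smoothprop} with $k=2$ shows that, for $F\in\mathcal F_{j,z}$,
\begin{equation}\label{variance}
\sum_{Q\in Y(j,z)}a_Q(F)^2\le\frac cN\int_{B(z,1/L_j)}e_h(F,x)^2d\mu(x)\le\frac cNL_j^{-d}2^{-j}\le c\Delta_j^2 .
\end{equation}

Given $n$ realizations $\nu_{Q,1},\dots,\nu_{Q,n}$ for every cell, define
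$$D_{j,z}(F)=\sum_{Q\in Y(j,z)}\Big(\frac1n\sum_{i=1}^n\int Fd\nu_{Q,i}-\int_QFd\mu\Big).$$
By the law of large numbers, we can choose $n$ to be a large power of $2$, and the realizations, so that $|D_{j,z}(F)|\le\Delta_j$ for the finitely many triples $(j,z,F)$ with $F\in\mathcal G_{j,z}$.

Suppose that $2n$ realizations per cell remain. Pair them, and keep one from each pair according to a sign $s_{Q,i}$. This changes $D_{j,z}(F)$ by
$$\sum_{Q\in Y(j,z)}\sum_{i=1}^ns_{Q,i}v_{Q,i},\qquad v_{Q,i}=\frac1{2n}\int Fd(\nu_{Q,2i}-\nu_{Q,2i-1}).$$
Here $|v_{Q,i}|\le a_Q(F)/n$, so $|v|\le cn^{-1/2}\Delta_j$ by \eqref{variance}. Lemma~\ref{signs} provides signs for which the change is at most $cj^{(d+1)/2}n^{-1/2}\Delta_j$ for every triple. Repeat until one realization per cell is left. The changes form a geometric series, so in the end
$$|D_{j,z}(F)|\le cj^{(d+1)/2}\Delta_j,\qquad F\in\mathcal G_{j,z}.$$
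The cells in $Y(j,z)$ have total mass at most $cL_j^{-d}$, so this bound extends to $\mathcal F_{j,z}$. By homogeneity, for every $P\in\Pi_{L_j}$,
$$|D_{j,z}(|P|^p)|\le cj^{(d+1)/2}2^{-j\gamma}L_j^{-d}P_{L_j}^*(z)^p .$$
Sum over $z\in\Z_j$ and apply Lemma~\ref{maxlemma}(a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{nodetheo}(b)]
We use Lemma~\ref{peak} with $S=(d+1)/p$, so that $\|P_0\|_p^p\le cL^{-d}$. By averaging over $x$, we can choose $x$ so that $B(x,2s)$ contains at most $n=c_1\e^{-d}$ nodes, where $c_1\ge1$. Let $\omega$ be the image under $F$ of the measure
$$L^dP_0^p\,H\big(2P_{d+1}/P_0-2\big)\,(\mu-\nu).$$
The cutoff equals $1$ on $B(x,s)$ and $0$ outside $B(x,2s)$. So $\omega$ is supported in $\{|u|\le3\}$, and $\omega\ge c\,du$ on $\{|u|\le1/2\}$ with at most $n$ points removed.

Let $m\ge1$, $|\theta|=1$ and $|t|\le4$. Apply Lemma~\ref{repr} to $\Theta(v,y)=H(v)H(2y-2)$, with $v=m(\theta\cdot F-t)$ and $y=P_{d+1}/P_0$. This gives
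$$\int H\big(m(\theta\cdot u-t)\big)d\omega(u)=L^d\iint\Big(\int_\XX|R_{\zeta,z}|^pd(\mu-\nu)\Big)\K(\zeta,z)\,dz\,d\zeta,$$
where
$$R_{\zeta,z}=m\Big(\sum_{i=1}^d\theta_iP_i-tP_0\Big)+\zeta P_{d+1}-zP_0\in\Pi_L .$$
Since $|R_{\zeta,z}|\le c(m+|\zeta|+|z|)P_0$, the left side is at most $cm^p\eta_p(\nu,L)$ in absolute value. It vanishes for $|t|>4$. Lemma~\ref{fourier}(a) now gives $I_\omega(m)\le c\,\eta_p(\nu,L)^2m^{2\gamma}$. By Lemma~\ref{fourier}(b), $\eta_p(\nu,L)\ge cn^{-\gamma/d}\ge c\e^\gamma$.
\end{proof}

For Theorem~\ref{logtheo} we compare two degrees $L$ and $KL$, and it is convenient to pass to Euclidean space. Fix $\iota>0$ so small that normal coordinates are uniformly bi-Lipschitz on balls of radius $\iota$. Given a positive measure $\nu$, a point $x$ and $L\ge c$, let $\varsigma$ be the image of $L^d(\mu-\nu)|_{B(x,\iota)}$ under $u=L\exp_x^{-1}$. Put
$$\beta=\tfrac14\min(1,p),\qquad S=2(d+1)\max(1,1/p),\qquad\|f\|_*=\sup_{v\in\RR^d}(1+|v|)^S|f(v)| .$$
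Fix a function $G$ on $\RR^d$ with $0<G(v)\le ce^{-\sqrt{|v|}}$ and with spectrum in $\{|\xi|\le1/4\}$. For example, convolve $|G_1|^2$ with a Gaussian, where $\hat G_1$ is a bump of Gevrey order $3/2$ supported in $\{|\xi|\le1/8\}$.

\begin{lemma}\label{transfer}
Let $K\ge1$ and $|u_0|\le2$. Write $v=K(u-u_0)$ and $\eta=\eta_p(\nu,KL)+L^{-\beta}$.

{\rm(a)} If $f$ is real and has spectrum in $\{|\xi|\le1/4\}$, then
$$\Big|K^d\int|f(v)|^pd\varsigma(u)\Big|\le c\eta\|f\|_*^p .$$

{\rm(b)} Let $m\ge1$, let $\ell$ be a real affine function with coefficients bounded by $2$, and let $R$ be a real algebraic polynomial with $\|GR\|_*\le m$. For smooth $\Psi$ supported in a fixed ball of $\RR^{d+1}$,
$$\Big|K^d\int\Psi(v,R(v))H(m\ell(v))\,d\varsigma(u)\Big|\le c\eta\,m^p\|\Psi\|_{C^{k_0}} .$$
\end{lemma}
\begin{proof}
(a) Assume $\|f\|_*=1$ and put $M=KL$. Use $v$ as a coordinate on $B(x,\iota)$, and regard $f$ as a function on $\XX$ that vanishes outside this ball. Let $E=E_M(x_1,\cdot)$, where $x_1$ is the point $v=0$. Then $E\sim1+|v|$ on the ball.

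Let $\psi(v)=\chi(v/\sqrt L)$. Its support lies within distance $cL^{-1/2}$ of $x$. There the coefficients of $M^{-2}\PP$ differ from those of $-\Delta_v$ by $O(L^{-1/2})$. Hence
$$\big\|(M^{-2}\PP-|\xi|^2)(\psi e^{i\xi\cdot v})\big\|_\infty\le cL^{-1/2},\qquad|\xi|\le1/4 .$$
Let $P=\sigma_M(\psi f)\in\Pi_M$. Since $\|\hat f\|_{L^1}\le c$, Fourier inversion and Lemma~\ref{jackson}(b) give $|P-\psi f|\le cL^{-1/2}$. Also $|f-\psi f|\le cL^{-1/2}$, and $|P|+|f|\le cE^{-S}$ by \eqref{moderate}. Taking a geometric mean, we get $|P-f|\le cL^{-1/4}E^{-S/2}$, and therefore
$$\big||P|^p-|f|^p\big|\le cL^{-\beta}E^{-d-1}.$$
Now $\|P\|_p^p\le cM^{-d}$. Together with \eqref{regular} and \eqref{volume}, this gives $M^d\big|\int|f|^pd(\mu-\nu)\big|\le c\eta$, which is (a).

(b) Apply Lemma~\ref{repr} with $n=d+1$ to $\Theta(s,y,y')=H(s)G(y)^{-p}\Psi(y,y')$, where $y\in\RR^d$. It represents the integrand as $\iint|f_{\zeta,z}(v)|^p\K(\zeta,z)\,dz\,d\zeta$, with
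$$f_{\zeta,z}(v)=G(v)\big(m\ell(v)+\zeta\cdot(v,R(v))-z\big).$$
Multiplication by a polynomial does not enlarge the spectrum, and $\|f_{\zeta,z}\|_*\le cm(1+|\zeta|+|z|)$. So (b) follows from (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{logtheo}]
Let $\e=N^{-\vartheta}$ and $L=\e N^{1/d}$, with $\vartheta>0$ fixed and so small that $L\ge N^{1/(2d)}$ and $L^{-\beta}\le\e^\gamma$. Choose $\alpha,\alpha'$ with $4\kappa/(d-1)<\alpha<\alpha'<1$. Put $K=(\log N)^\alpha$, $D=\lceil(\log N)^{\alpha'}\rceil$, and
$$\eta_1=\eta_p(\nu,L)+\e^\gamma,\qquad\eta_2=\eta_p(\nu,KL)+\e^\gamma .$$
We shall prove that, for large $N$,
\begin{equation}\label{product}
\eta_1\eta_2\ge cK^{p+d}\e^{2\gamma}=cK^{(d-1)/2}\,\e^\gamma(K\e)^\gamma .
\end{equation}
Then one of $\eta_1/\e^\gamma$ and $\eta_2/(K\e)^\gamma$ is at least $cK^{(d-1)/4}$, which exceeds $1+(\log N)^\kappa$. So the theorem holds for one of the degrees $L$ and $KL$.

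By averaging, choose $x$ so that $B(x,1/L)$ contains at most $n=c_1\e^{-d}$ nodes, where $c_1\ge1$. Let $\omega=\chi\varsigma$. Then $\omega\ge c\,du$ on $\{|u|\le1/2\}$ with at most $n$ points removed. For $m\ge1/\e$, $|\theta|=1$ and $t\in\RR$, consider the measure
$$Z=H\big(m(\theta\cdot u-t)\big)\,\omega .$$
It vanishes unless $|t|\le2$, which we now assume. Note that $m\ge2K$ for large $N$. Let $\varphi=\chi/\int\chi$ and $\varphi_K(u)=K^d\varphi(Ku)$. We bound $Z*\varphi_K$ in $L^\infty$ using the degree $KL$, and in $L^1$ using the degree $L$.

The value $Z*\varphi_K(u_0)$ is zero unless $|u_0|\le2$ and $|\theta\cdot u_0-t|\le2/K$. In that case apply Lemma~\ref{transfer}(b) with $m/K$ in place of $m$, $R=0$, and
$$\ell(v)=\theta\cdot v+K(\theta\cdot u_0-t),\qquad\Psi(v,y)=\varphi(v)\chi(u_0+v/K)H(y).$$
The result is
\begin{equation}\label{linf}
\|Z*\varphi_K\|_{L^\infty}\le c(m/K)^p\eta_2 .
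\end{equation}

Next, $\|Z*\varphi_K\|_{L^1}=\int g\,dZ$, where $g=\operatorname{sgn}(Z*\varphi_K)*\varphi_K$. We have $|g|\le1$ and $\|g\|_{C^k}\le c(k)K^k$. Expand $g$ in Chebyshev polynomials on $[-2,2]^d$. The coefficient with multi-index $\mathbf j\ne0$ is $O(K^k|\mathbf j|^{-k})$. So the partial sum $R$ of total degree $D$ satisfies
$$\|g-R\|_{C^{k_0}([-1,1]^d)}\le c(k)K^kD^{k_0+d-k}\le1$$
for a sufficiently large fixed $k$ and all large $N$. In particular $|R|\le2$ on $[-1,1]^d$. Chebyshev's growth estimate on lines through the origin gives $|R(u)|\le2(2+2|u|)^D$ on $\RR^d$. Since $\alpha'<1$, it follows that for large $N$
$$\|GR\|_*\le e^{cD\log D}\le1/\e\le m .$$
Apply Lemma~\ref{transfer}(b) with $1$ in place of $K$, $u_0=0$, $\ell(u)=\theta\cdot u-t$, and
$$\Psi(u,y)=\chi(u)\big(y+g(u)-R(u)\big)H(y/4).$$
Here $\|\Psi\|_{C^{k_0}}\le c$ and $\Psi(u,R(u))=\chi(u)g(u)$. Hence
\begin{equation}\label{lone}
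\|Z*\varphi_K\|_{L^1}\le cm^p\eta_1 .
\end{equation}

Since $\hat\varphi\ge\cos1$ on the unit ball, \eqref{linf} and \eqref{lone} imply
$$\int_{|\zeta|\le K}|\hat Z(\zeta)|^2d\zeta\le c\|Z*\varphi_K\|_{L^2}^2\le cm^{2p}K^{-p}\eta_1\eta_2 .$$
Integrate this over $\theta$ and $t$. For each $\zeta$, apply Lemma~\ref{fourier}(a) to the measure $\omega_\zeta=e^{-i\zeta\cdot u}\omega$. As $|\zeta|\le K\le m/2$, we have $I_{\omega_\zeta}(m)\ge I_\omega(m/2)$. We conclude that
$$K^dI_\omega(m/2)\le cm^{2\gamma}K^{-p}\eta_1\eta_2,\qquad m\ge1/\e .$$
Lemma~\ref{fourier}(b), with $B=cK^{-p-d}\eta_1\eta_2$, now gives \eqref{product}.
\end{proof}

\end{document}
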